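\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcounter{num}
\theoremstyle{plain}
\newtheorem{theorem}[num]{Theorem}
\newtheorem{lemma}[num]{Lemma}
\newtheorem{prop}[num]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Sp}{\operatorname{Sp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Homology spheres from Dehn surgery on a single link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

The Heegaard genus and the Casson invariant of an integral homology
$3$-sphere are both defined by means of Heegaard splittings, and one may ask
whether either restricts the other. The only homology sphere of genus less
than two is $S^3$. Lubotzky, Maher and Wu \cite{LMW} showed that there is no
further restriction, even among hyperbolic manifolds. The purpose of this
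paper is to give a short proof of their theorem by classical methods.

\begin{theorem} \label{theorem:main}
Let $g \ge 2$ and $k$ be integers. Then infinitely many closed hyperbolic
integral homology $3$-spheres have Heegaard genus exactly $g$ and Casson
invariant $k$.
\end{theorem}

The proof gives a little more. The fundamental groups of our examples have
rank $g$. For fixed $g$ they are all obtained by surgery on one hyperbolic
link, so their volumes are bounded independently of $k$.

The argument of \cite{LMW} uses a random walk in the Johnson kernel, on which
the Casson invariant is a homomorphism by work of Morita \cite{Mo}. The
coarse geometry of the curve complex and a theorem of Kerckhoff \cite{Ke} show
that the splitting distance is usually large. Hyperbolicity then comes from
Hempel \cite{He} and Perelman's geometrization theorem, and the genus from
Scharlemann and Tomova \cite{ST}. One can replace the random walk by powers of
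a pseudo-Anosov map, in the manner of \cite{He}, but one must then still find
laminations away from both disc sets, and still appeal to these theorems on
distance. Here we use neither the curve complex nor laminations, and
none of the results just mentioned. Beyond textbook topology, we need only
Casson's surgery formula and Thurston's theorems on hyperbolic link
complements and their fillings. We do not recover the estimates for random
walks in \cite{LMW}, which are separate from the existence theorem.

\subsection{Outline}

We begin with a Seifert fibered homology sphere $Y = V \cup_S W$ whose rank
and genus are both $g$. We push a system of meridians of $W$ towards $V$, and
a system of meridians of $V$ towards $W$. Together with a few more curves on
parallel copies of $S$, they form a link $L$ with the following properties.

\begin{enumerate}[(a)]
\item The link $L$ is hyperbolic, essentially because no curve is a meridian
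of both $V$ and $W$.
\item Every component of $L$ is null-homotopic in $Y$, so the fundamental group
of any surgery on $L$ maps onto $\pi_1(Y)$, and has rank at least $g$.
\item There are arbitrarily long surgeries on $L$ which amount to regluing $V$
and $W$ by powers of two separating Dehn twists, and which have Casson
invariant $k$.
\end{enumerate}

The closest earlier construction is due to Brock and Dunfield
\cite[Section 2]{BD}, who build homology spheres which are thick almost
everywhere. From them we take the idea of a link lying on parallel Heegaard
surfaces, with opposite surgeries on either side of a separating curve. They
obtain their outermost curves from distance to the disc sets, and do not
prescribe the Casson invariant or the genus. The new point here is to use the
meridians of the opposite handlebody instead, which gives (a) and (b) at the
same time.

Several other ideas are borrowed. Surgery on null-homotopic knots was used by
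Boileau and Wang \cite{BW} to construct degree one maps, and twisting along
meridians from both sides is in the spirit of Ohtsuki, Riley and Sakuma
\cite{ORS}. The rank and genus of Seifert fibered spaces were determined by
Boileau and Zieschang \cite{BZ}. Formula \eqref{eq:casson} below is the easy
computation behind Morita's theorem, and the argument of Section
\ref{section:link} is of the kind used by Myers \cite{My}.

\section{Proof of the main theorem}

We first fix notation and state the results we shall quote. Let
$Y = V \cup_S W$ be a Heegaard splitting of genus $g \ge 2$ of an oriented
integral homology sphere. Curves in $S$ are simple and closed. A
\emph{meridian} of a handlebody is an essential curve in its boundary which
bounds a disc in it, and the splitting is \emph{irreducible} if $V$ and $W$
have no common meridian. A \emph{complete system} consists of $g$ disjoint
meridians with connected complement. Any curve disjoint from a complete system
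bounds a disc in the handlebody.

Let $H_V$ and $H_W$ be the kernels of the maps from $H_1(S)$ to $H_1(V)$ and
$H_1(W)$. As $Y$ is a homology sphere, $H_1(S) = H_V \oplus H_W$, and we shall
write $u = u_V + u_W$ accordingly. The intersection form vanishes on each
summand, so it makes them dual. Handle slides realize every change of basis, so
we may fix oriented complete systems
$\alpha = \alpha_1 \cup \dots \cup \alpha_g$ for $V$ and
$\beta = \beta_1 \cup \dots \cup \beta_g$ for $W$ with
$\beta_i \cdot \alpha_j = \delta_{ij}$.

We shall write $Y(\phi)$ for the result of regluing $W$ to $V$ by a mapping
class $\phi$, and $\tau_C$ for the product of the Dehn twists about a family $C$
of disjoint curves. With the appropriate sign convention for twists,
$Y(\tau_C^n)$ is the result of $1/n$ surgery on each curve of $C$, framed by
$S$; see \cite{Li}. Such surgeries on parallel copies of $S$, listed from $V$
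to $W$, correspond to the product of the twists in that order.

We shall write $\lambda$ for the Casson invariant.

\begin{theorem}[Casson, see \cite{AM}] \label{theorem:casson}
Let $K$ be a knot in an oriented integral homology sphere $Y$, with symmetric
Alexander polynomial $\Delta$ normalized by $\Delta(1) = 1$. Then $1/n$ surgery
on $K$ gives a homology sphere with Casson invariant
$\lambda(Y) + n \Delta''(1)/2$.
\end{theorem}

For cycles $u$ and $v$ in $S$, push $u$ into $V$ and $v$ into $W$, and let
$\lk(u, v)$ be their linking number. This vanishes if $u \in H_V$ or
$v \in H_W$, and $\lk(u, v) - \lk(v, u) = \pm u \cdot v$. So up to an overall
sign, $\lk$ is the form
\[ \ell(u, v) = u_W \cdot v_V . \]
Suppose that a curve $e$ bounds a one-holed torus $R \subset S$, and let
$a(e)$ be the determinant of $\ell$ on $H_1(R)$. As $R$ is a Seifert surface
for $e$, the Alexander polynomial of $e$ is $1 + a(e)(t - 2 + t^{-1})$, and so
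$\Delta''(1)/2 = a(e)$. The twist $\tau_e$ acts trivially on $H_1(S)$, so
regluing by a power of it does not change $H_V$, $H_W$ or $\ell$. Applying
Theorem \ref{theorem:casson} twice, we see that if $e$ and $f$ both bound
one-holed tori, then $Y(\tau_e^r \tau_f^s)$ is a homology sphere, and
\begin{equation} \label{eq:casson}
\lambda \bigl( Y(\tau_e^r \tau_f^s) \bigr) = \lambda(Y) + r \, a(e) + s \, a(f).
\end{equation}

The other results we quote are hyperbolization for Haken manifolds and the
hyperbolic Dehn surgery theorem.

\begin{theorem}[Thurston \cite{T1, T2}, see also \cite{Ka}]
\label{theorem:thurston}
Let $X$ be a compact orientable $3$-manifold whose boundary is a non-empty
union of tori.
\begin{enumerate}[(i)]
\item If $X$ is irreducible and not Seifert fibered, and every embedded
incompressible torus in $X$ is boundary parallel, then the interior of $X$ has
a complete hyperbolic metric of finite volume.
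\item Suppose the interior of $X$ has such a metric. Let $M_n$ be a sequence of
closed Dehn fillings of $X$ in which, on each boundary torus, each slope occurs
only finitely often. Then for large $n$ the manifold $M_n$ is hyperbolic, with
volume strictly less than that of $X$, and these volumes converge to the volume
of $X$.
\end{enumerate}
\end{theorem}

Our construction starts from one manifold and one curve. Recall that the rank
of a group is the least number of generators, and that the Heegaard genus of a
closed $3$-manifold is at least the rank of its fundamental group.

\begin{lemma} \label{lemma:Y}
For each $g \ge 2$ there is an integral homology sphere $Y$ with an irreducible
Heegaard splitting of genus $g$, such that $\pi_1(Y)$ has rank $g$.
\end{lemma}

From now on $Y = V \cup_S W$ is this splitting.

\begin{lemma} \label{lemma:c}
There is a curve $c$ bounding a one-holed torus in $S$, such that $c$ is
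null-homotopic in $Y$, $a(c) = 1$, and $c$ cannot be isotoped in $S$ off any of
the curves $\alpha_i$ or $\beta_i$.
\end{lemma}

Thicken $S$, so that $Y = V \cup (S \times [1, 6]) \cup W$, where $V$ is
attached at level $1$ and $W$ at level $6$. Let $L$ be the union of the sets
$C_i \times \{i\}$ given by the following table. The last row lists the surgery
coefficients which we shall use.
\[
\begin{array}{c|cccccc}
i & 1 & 2 & 3 & 4 & 5 & 6 \\ \hline
C_i & \beta & c & \beta & \alpha & c & \alpha \\
\text{coefficient} & 1/p & 1/r & -1/p & 1/q & 1/s & -1/q
\end{array}
\]

\begin{prop} \label{prop:link}
The complement $Y \setminus L$ has a complete hyperbolic metric of finite
volume.
\end{prop}

The two lemmas are proved in Section \ref{section:data} and the proposition in
Section \ref{section:link}. We now deduce the theorem from them.

\begin{proof}(of Theorem \ref{theorem:main})
Let $M$ be the result of the surgery in the table. Setting
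$e = \tau_\beta^p(c)$ and $f = \tau_\alpha^q(c)$, we have
\[ M = Y( \tau_\beta^p \tau_c^r \tau_\beta^{-p} \,
          \tau_\alpha^q \tau_c^s \tau_\alpha^{-q} )
     = Y( \tau_e^r \tau_f^s ). \]
So $M$ is a homology sphere of Heegaard genus at most $g$.

Every component of $L$ is null-homotopic in $Y$. The surjection
$\pi_1(Y \setminus L) \to \pi_1(Y)$ therefore kills every peripheral subgroup,
and so factors through $\pi_1(M)$. As $\pi_1(Y)$ has rank $g$, the rank of
$\pi_1(M)$ and the Heegaard genus of $M$ are both exactly $g$.

The map $\tau_\beta^p$ acts on $H_1(S)$ by
$u \mapsto u \pm p \sum_i (u \cdot \beta_i) \beta_i$. Hence $a(e) = P(p)$,
where $P$ is a polynomial with integer coefficients and $P(0) = a(c) = 1$. In
the same way $a(f) = Q(q)$ for an integer polynomial $Q$ with $Q(0) = 1$. By
\eqref{eq:casson},
\[ \lambda(M) = \lambda(Y) + r P(p) + s Q(q). \]
Given $n > 0$, choose $p > n$ with $P(p) \ne 0$, and then a multiple $q > n$ of
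$P(p)$ with $Q(q) \ne 0$. Then $Q(q) \equiv 1$ modulo $P(p)$, so these two
integers are coprime, and we may choose $r$ and $s$ with $\lambda(M) = k$.
Adding a large multiple of $(Q(q), -P(p))$ to $(r, s)$ makes $|r|, |s| > n$.
Call the resulting manifold $M_n$.

By Proposition \ref{prop:link} and Theorem \ref{theorem:thurston}(ii), the
manifolds $M_n$ are hyperbolic for large $n$, and their volumes take infinitely
many values, all less than the volume of $Y \setminus L$. By Mostow rigidity,
infinitely many of them are distinct.
\end{proof}

\section{The initial manifold and curve} \label{section:data}

The first lemma is a special case of \cite{BZ}, and it has a short direct
proof.

\begin{proof}(of Lemma \ref{lemma:Y})
Choose distinct primes $n_0, \ldots, n_g > g + 1$, and let $Y$ be the Seifert
fibered homology sphere over $S^2$ with exceptional fibers of these orders. Let
$V$ be a regular neighbourhood of $g$ of the exceptional fibers, joined in a
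chain by lifts of $g - 1$ disjoint arcs in the base. Its complement is a
fibered solid torus about the remaining exceptional fiber, together with one
$1$-handle over each arc. This gives a Heegaard splitting of genus $g$.

The group $\pi_1(Y)$ maps onto the fundamental group $\Gamma$ of the base
orbifold, whose Euler characteristic is
\[ \chi = 1 - g + \sum_{i=0}^g \frac{1}{n_i} < 2 - g \le 0. \]
So $\Gamma$ is a cocompact Fuchsian group, and contains a closed orientable
surface group of some finite index $d$. This subgroup has rank
$2 - d\chi > 2 + d(g - 2)$. If $g - 1$ elements generated $\Gamma$, then by
Schreier's formula $1 + d(g - 2)$ elements would generate the subgroup. Hence
$\pi_1(Y)$ has rank $g$.

A common meridian of $V$ and $W$ would be separating, as $H_V \cap H_W = 0$,
and would express $Y$ as a connected sum of two manifolds of genus less than
$g$. A Seifert fibered homology sphere is irreducible, so one of the summands
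would be $Y$ itself, contradicting the value of the rank.
\end{proof}

\begin{proof}(of Lemma \ref{lemma:c})
Let $G$ be the group generated by the Dehn twists about all meridians of $V$
and of $W$. Such a twist changes a loop by inserting copies of a meridian, so
elements of $G$ do not change the homotopy class of a loop in $Y$. The classes
$\alpha_i$, $\beta_i$ and $\alpha_i - \alpha_{i+1}$ are represented by
meridians, the last by band sums. The transvections in these classes generate
$\Sp(2g, \Z)$, being the images of Lickorish's generators; see
\cite[Chapter 6]{FM}. So $G$ acts transitively on pairs of classes $(x, y)$
with $x \cdot y = 1$.

Let $R_0$ be a regular neighbourhood of the union of $\alpha_1$ and a curve
crossing it once. Then $\partial R_0$ is the commutator of these two curves,
and so is null-homotopic in $Y$. Choose non-zero integers $t_2, \ldots, t_g$
with sum $1$, for example $g - 1, -1, \ldots, -1$, and set
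\[ x = \alpha_1 + \beta_1, \qquad
   y = \sum_{i=1}^g \alpha_i + \sum_{i=2}^g t_i \beta_i . \]
As $x \cdot y = 1$, an element of $G$ takes $R_0$ to a one-holed torus $R$ for
which $U = H_1(R)$ has basis $x, y$. The curve $c = \partial R$ is
null-homotopic in $Y$, and
\[ a(c) = \det \begin{pmatrix} \ell(x,x) & \ell(x,y) \\
                               \ell(y,x) & \ell(y,y) \end{pmatrix}
        = \det \begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix} = 1. \]

The class of a curve disjoint from $c$ lies in $U$ or in its orthogonal
complement $U^\perp$ for the intersection form. No $\alpha_i$ or $\beta_i$ lies
in $U$, because $\ell$ is non-singular on $U$ while $\ell(\alpha_i, \cdot)$ and
$\ell(\cdot, \beta_i)$ vanish. None lies in $U^\perp$, because
$\beta_i \cdot y = 1$ for all $i$, $\alpha_1 \cdot x = -1$, and
$\alpha_i \cdot y = -t_i$ for $i \ge 2$.
\end{proof}

\section{Hyperbolicity of the link} \label{section:link}

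We shall write $S_i$ for $S \times \{i\}$, and $F$ for the surface
$(S_1 \cup \dots \cup S_6) \setminus L$. The $S_i$ cut $Y$ into \emph{blocks},
namely $V$, $W$ and five copies of $S \times I$. We start by describing discs
and annuli in a block. This is where we use the irreducibility of the
splitting.

\begin{lemma} \label{lemma:blocks}
Let $B$ be a block.
\begin{enumerate}[(i)]
\item A curve in $F$ which bounds a properly embedded disc in $B$ bounds a disc
in $F$.
\item A properly embedded $\pi_1$-injective annulus $A \subset B$, with both
boundary curves in the same $S_i \setminus L$, is parallel in $B$ to an annulus
in $S_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The components of $L$ are essential in $S$, so in (i) it is enough to show that
the curve is inessential in $S$. For a product block this is clear, and (ii) is
a case of Waldhausen's result that an incompressible surface in $S \times I$
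with its boundary in one end is parallel into that end
\cite[Corollary 3.2]{Wa}. By symmetry we may now suppose that $B = V$, so that
the curves in question lie in $S \setminus \beta$. Regarded as curves in $S$,
they all bound discs in $W$. As the splitting is irreducible, (i) follows.

In a handlebody, an incompressible annulus is boundary compressible. So we may
compress $A$ to an arc in $S$ joining its two boundary curves, obtaining a disc
$D \subset V$. A regular neighbourhood in $S$ of $\partial A$ and this arc is a
pair of pants $N$, whose third boundary curve is $\partial D$. Both curves of
$\partial A$ are null-homotopic in $W$, and hence so is $\partial D$. By Dehn's
lemma $\partial D$ bounds a disc in $W$ as well as in $V$, and so it bounds a
disc $E \subset S$. As $\partial A$ is essential, $E$ does not contain $N$, and
so $N \cup E$ is an annulus. The sphere $D \cup E$ bounds a ball in $V$, and
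undoing the compression turns this ball into a product region between $A$ and
an annulus in $S$.
\end{proof}

\begin{proof}(of Proposition \ref{prop:link})
We check the hypotheses of Theorem \ref{theorem:thurston}(i) for the exterior
of $L$. By Lemma \ref{lemma:blocks}(i), the surface $F$ is incompressible in
$Y \setminus L$. The blocks are irreducible, so $Y \setminus L$ is irreducible.

Let $T$ be an embedded incompressible torus in $Y \setminus L$, isotoped to
meet $F$ transversely in as few curves as possible. By the usual innermost disc
argument, these curves are essential in $T$. There is at least one of them, as
no block has $\Z^2$ in its fundamental group. They therefore cut $T$ into
annuli. Each annulus is $\pi_1$-injective in its block, because $L$ misses the
interiors of the blocks. The two boundary curves of an annulus are isotopic
when projected to $S$: this follows from Lemma \ref{lemma:blocks}(ii) if they
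lie at the same level, and otherwise from the fact that they are homotopic in
$S \times I$. So all curves of $T \cap F$ project to one essential isotopy
class $\gamma$ in $S$.

Call an annulus \emph{folded} if both of its boundary curves lie in the same
$S_i$. It is then parallel to an annulus $A' \subset S_i$. If $A'$ missed $L$,
we could push the region of parallelism across $F$ and reduce $T \cap F$. So
$A'$ contains a component of $C_i$. This component is a core of $A'$, and it is
the unique component of $C_i$ in the class $\gamma$.

Let $i$ and $j$ be the lowest and highest levels met by $T$. The annuli just
below $S_i$ and just above $S_j$ are folded, so $\gamma$ occurs in both $C_i$
and $C_j$. Suppose that $i < j$. The curves $\alpha_m$, $\beta_m$ and $c$ have
distinct homology classes, even up to sign, so $(i, j)$ is one of $(1, 3)$,
$(2, 5)$ and $(4, 6)$. As $T$ is connected it meets $S_{i+1}$, and so $\gamma$
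can be isotoped off $C_{i+1}$. In each of the three cases this contradicts
Lemma \ref{lemma:c}.

Therefore $i = j$, and every annulus is folded around the same component $K$ of
$L$, with one boundary curve on each side of $K$ in $S_i$. The annuli above
$S_i$ are disjoint, hence nested, and so are those below. The innermost annulus
above and the innermost annulus below both end on the two curves of
$T \cap S_i$ adjacent to $K$, so their union is $T$. Their regions of
parallelism make up a regular neighbourhood of $K$ which misses the rest of
$L$. Thus $T$ is boundary parallel.

Finally, $L$ has $4g + 2$ components. A Seifert fibered space with at least
four boundary tori contains an incompressible vertical torus which is not
boundary parallel, so the exterior of $L$ is not Seifert fibered. This
completes the proof of Proposition \ref{prop:link}.
\end{proof}

\end{document}
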